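\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\wce}{wce}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title[Stability and optimal cubature]{Stable critical points of Sobolev discrepancies are optimal cubature rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study equal-weight cubature rules obtained by minimizing the worst-case error in a Sobolev space $H^s$ on a closed manifold of dimension $d$. Global minimizers are known to reach the optimal rate $N^{-s/d}$, but the objective is not convex and algorithms only find local minimizers. We prove that, for every $s>d/2+1$, all local minimizers reach the optimal rate, and that a critical point of Morse index $I\ge1$ has error $O((I/N)^{s/d})$. For an arbitrary elliptic kernel and an arbitrary continuous positive target density, the same holds below an energy level independent of $N$, and this restriction cannot be removed. As a consequence, a descent method produces optimal rules in polynomially many steps. The proof passes to the limit in the first and second inner variations, at a scale selected by the residual potential. One quadratic term of the second variation is too large at that scale, and we eliminate it by using variations with vanishing moments. A Liouville theorem then shows that the limiting stability condition has only the trivial solution.
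\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equal-weight cubature and kernel discrepancies}

Let $M$ be a smooth, closed, connected Riemannian manifold of dimension $d\ge1$. Let $\varrho=\rho\,dx$ be a probability measure on $M$ with $\rho$ continuous and positive. To a configuration $X=(x_1,\dots,x_N)\in M^N$, where repetitions are allowed, we associate
\[
\mu_X=\frac1N\sum_{i=1}^N\delta_{x_i},\qquad \nu_X=\mu_X-\varrho .
\]
For $\sigma>d/2$, the worst-case error of the corresponding cubature rule is
\[
\wce_\sigma(X)=\sup_{\|f\|_{H^\sigma}\le1}\Big|\frac1N\sum_{i=1}^Nf(x_i)-\int_Mf\,d\varrho\Big|=\|\nu_X\|_{H^{-\sigma}} .
\]
Its best possible order is known.

\begin{theorem}[\cite{BRV,BCC,BSSW,GG}]\label{th:known}
Let $\varrho$ be the normalized volume and let $\sigma>d/2$. There are $c,C>0$ such that, for every $N\ge1$,
\[
cN^{-\sigma/d}\le\min_{X\in M^N}\wce_\sigma(X)\le CN^{-\sigma/d}.
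\]
\end{theorem}

The lower bound is obtained by testing on bumps placed in empty balls, and it holds for every $\varrho$ as above. For $\sigma<d/2+1$, the upper bound follows from stratified sampling. For larger $\sigma$ it is deduced from the existence of designs of optimal size, which Bondarenko, Radchenko and Viazovska \cite{BRV} proved by a degree argument.

In practice, good configurations are computed by minimizing
\begin{equation}\label{eq:energy}
\E(X)=\iint_{M\times M}k(x,y)\,d\nu_X(x)\,d\nu_X(y),
\end{equation}
where $k$ is a reproducing kernel of a Sobolev space \cite{GPS,BSSW}. In statistics, $\E^{1/2}$ is called the maximum mean discrepancy. Throughout the paper we fix $s>d/2+1$ and a real symmetric kernel $k$, and we assume that the operator $Kf=\int_Mk(\cdot,y)f(y)\,dy$ satisfies
\begin{equation}\tag{K}\label{K}
\begin{gathered}
K\text{ is a classical elliptic pseudodifferential operator of order }-2s,\\
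\textstyle\int_M fKf>0\quad\text{for all }f\in L^2(M)\setminus\{0\}.
\end{gathered}
\end{equation}
Then $\E^{1/2}$ is comparable to $\wce_s$, and $k$ is of class $C^2$. The basic example is $K=(1-\Delta)^{-s}$, for which $\E=\wce_s^2$.

The function $\E$ is not convex, and it has critical points that are far from optimal. For instance, repeating each point of an $n$-point minimizer $N/n$ times gives a critical point whose error does not improve with $N$. Theorem \ref{th:known} therefore says nothing about the output of an optimization algorithm. Nevertheless, fast rates are observed numerically for locally optimized points \cite{GPS,BSSW,XKS}; see \cite{Calef} for related experiments with Riesz energies. The question we address is whether \emph{every local minimizer of $\E$ reaches the optimal rate}.

The closest results we know concern critical points and are conditional. The first one deals with polynomial kernels.

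\begin{theorem}[\cite{SW}]\label{th:SW}
Let $k$ be a zonal polynomial kernel on $\mathbb S^d$ with positive coefficients in degrees $1,\dots,t$ and no higher terms, and let $\varrho$ be uniform. A critical point of \eqref{eq:energy} with covering radius less than $1/(t+1)$ is a spherical $t$-design.
\end{theorem}

More recently, Chen, Karvonen, Kanagawa, Briol and Oates \cite{CKK} showed that, along critical points whose discrepancy tends to zero, the error on a fixed integrand decays faster than the discrepancy. Convergence results for the associated gradient flow \cite{AKSG,CCCF} concern the mean-field limit, or require noise or further hypotheses. The guarantees for thinning algorithms \cite{DM} do not go beyond $N^{-1}$. On the sphere there is a recent explicit construction with optimal $L^2$ cap discrepancy \cite{BMO}, which corresponds to $\sigma=(d+1)/2$. None of these results gives the optimal rate for local minimizers.

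\subsection{Main results}

The residual potential of $X$ is
\[
P_X(x)=\int_Mk(x,y)\,d\nu_X(y).
\]
For $v=(v_1,\dots,v_N)$ with $v_i\in T_{x_i}M$, we set $\|v\|^2=\frac1N\sum_i|v_i|^2$ and $X(t)=(\exp_{x_i}tv_i)_i$. The first and second inner variations are
\[
\delta\E(X,v)=\frac{d}{dt}\Big|_{t=0}\E(X(t)),\qquad
\delta^2\E(X,v)=\frac{d^2}{dt^2}\Big|_{t=0}\E(X(t)).
\]
One definition will cover local minimizers, saddle points and approximate solutions. Given $h\ge N^{-1/d}$, we say that $X$ is \emph{$h$-stable} if
\begin{gather}
|\nabla P_X(x_i)|\le h^{2s-1}\quad\text{for all }i,\label{eq:first}\\
\tfrac12\delta^2\E(X,v)\ge-h^{2s-2}\|v\|^2\quad\text{on a subspace of codimension at most }Nh^d.\label{eq:second}
\end{gather}
By Proposition \ref{prop:variations}, a critical point of Morse index $I$ is $h$-stable with $h=(\max\{I,1\}/N)^{1/d}$.

\begin{theorem}\label{th:main1}
Assume \eqref{K}. There are $\varepsilon_0,C>0$, depending only on $M$, $\varrho$ and $k$, such that every $h$-stable configuration $X$ with $\E(X)\le\varepsilon_0$ satisfies
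\begin{equation}\label{eq:main}
\|\nabla P_X\|_{L^\infty(M)}\le Ch^{2s-1}.
\end{equation}
Moreover, every ball of radius $Ch$ contains a point of $X$, every ball of radius $h$ contains at most $CNh^d$ points of $X$, and
\begin{equation}\label{eq:rate}
\wce_\sigma(X)\le C_\sigma h^\sigma\qquad\text{for all }\ d/2<\sigma\le2s-1.
\end{equation}
In particular, every local minimizer with $\E(X)\le\varepsilon_0$ satisfies $\E(X)\le CN^{-2s/d}$.
\end{theorem}

Thus local minimizers are optimal, up to a constant, not only in $H^s$ but in every $H^\sigma$ with $d/2<\sigma\le 2s-1$. The level $\varepsilon_0$ does not depend on $N$, and an independent sample from $\varrho$ lies below it with probability $1-O(1/N)$. Some restriction of this kind is needed under \eqref{K} alone, as Proposition \ref{prop:trap} shows. The theorem also extends the upper bound of Theorem \ref{th:known} to continuous densities, without using designs.

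\subsection{Spectral kernels}

For the most natural kernels no smallness is needed. Suppose that $\rho$ is smooth and let $\Delta_\varrho=\rho^{-1}\dive(\rho\nabla\,\cdot\,)$. Consider the assumption
\begin{equation}\tag{S}\label{S}
\int_Mk(\cdot,y)\phi_l(y)\,d\varrho(y)=\kappa_l\phi_l\quad\text{for all }l,
\end{equation}
where $(\phi_l)_{l\ge0}$ is an orthonormal basis of $L^2(\varrho)$ with $-\Delta_\varrho\phi_l=\lambda_l\phi_l$. Both \eqref{K} and \eqref{S} hold for the Sobolev kernel $k=\sum_l(1+\lambda_l)^{-s}\phi_l\otimes\phi_l$. On the sphere with the uniform measure, \eqref{S} holds for every zonal kernel.

\begin{theorem}\label{th:main2}
Assume \eqref{K} and \eqref{S}. Then the conclusions of Theorem \ref{th:main1} hold without the hypothesis $\E(X)\le\varepsilon_0$. In particular, every critical point $X$ of $\E$, of Morse index $I$, satisfies
\[
\wce_s(X)\le C\Big(\frac{\max\{I,1\}}{N}\Big)^{s/d}.
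\]
\end{theorem}

We give two applications. In the first one, a step means one evaluation of the gradient and Hessian of $\E$, one eigenvector computation and one geodesic move.

\begin{corollary}\label{cor:descent}
Assume \eqref{K}. There is a descent method which, from any $X_0\in M^N$, stops after at most $CN^C$ steps. If $\E(X_0)\le\varepsilon_0$, or if \eqref{S} holds, its output satisfies $\wce_\sigma\le C_\sigma N^{-\sigma/d}$ for all $d/2<\sigma\le2s-1$.
\end{corollary}

The second application concerns two-layer networks with unit weights and absolute value activation. For a measure $\mu$ on $\mathbb{RP}^d=\mathbb S^d/\pm$, let $f_\mu(\xi)=\int|w\cdot\xi|\,d\mu(w)$.

\begin{corollary}\label{cor:network}
Let $M=\mathbb{RP}^d$ and $\mathcal L(X)=\|f_{\mu_X}-f_\varrho\|^2_{L^2(\mathbb S^d)}$. There are $\varepsilon_0,C>0$ such that every local minimizer of $\mathcal L$ with $\mathcal L(X)\le\varepsilon_0$ satisfies $\mathcal L(X)\le CN^{-1-3/d}$. If $\varrho$ is uniform, this holds for all local minimizers.
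\end{corollary}

The exponent is optimal by the lower bound in Theorem \ref{th:known}. It is the one familiar from the approximation of zonoids by zonotopes \cite{BLM}.

\subsection{Method of proof}

We follow the strategy that Rodiac \cite{Ro} applied to stable solutions of the Ginzburg--Landau equations, building on Sandier and Serfaty \cite{SS}. It consists in passing to the mean-field limit in both inner variations, and then asking what the two limiting conditions impose. The obstacle in \cite{Ro} is a family of quadratic terms that do not converge strongly; they are identified there under a hypothesis of convergence of energies. In our problem the troublesome quadratic term is the one in which both arguments of $k$ are differentiated. We need no extra hypothesis to control it. Whenever a small ball contains many points, a dimension count provides many variations with vanishing moments, and on those the term is negligible. Such counts are a standard tool for overparametrized problems, see for example \cite{BVB}.

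A limit at the scale of $M$ cannot give a rate. We therefore define a length $R$ by $R^{2s-1}=\|\nabla P_X\|_\infty$ and, assuming $R\gg h$, blow up at that scale, in the manner of Gidas and Spruck \cite{GS}. We obtain a function $u$ and a measure $m$ on $\R^d$, linked by an elliptic equation of order $2s$, such that
\[
\nabla u=0\quad\text{and}\quad\nabla^2u\ge0\qquad\text{on }\supp m .
\]
A condition of this type appears in \cite{BCLR} for local minimizers of continuum interaction energies. The limiting condition of \cite{Ro} still allows vorticities concentrated on lines. Ours turns out to be rigid: together, the two conditions give a scale-invariant Caccioppoli inequality for $\nabla u$. This yields a Liouville theorem, in the spirit of \cite{BCN}, which contradicts the normalization $|\nabla u(0)|=1$.

\subsection{Organization of the paper}

Section \ref{sec:inner} computes the inner variations and constructs the variations with vanishing moments. Section \ref{sec:limit} contains the a priori estimates and the passage to the limit. In Section \ref{sec:analysis} we classify the solutions of the limiting problems and prove the main results. The facts on pseudodifferential operators that we use are collected in the Appendix.

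\subsection{Notations}

We identify functions with measures through the volume $dx$, and we write $\mu,\nu,P$ when $X$ is clear. The operator $A=K^{-1}$ is classical, elliptic and self-adjoint, of order $2s$, and $AP=\nu$. We fix an integer $L>2s$ and an exponent $0<\alpha<\min\{1,2s-d-2\}$. Charts are assumed to extend smoothly past their closure. Constants $c,C$ may depend on $M$, $\varrho$, $k$ and on a fixed chart or test function, but never on $X$, $N$ or $h$.

\section{Inner variations}\label{sec:inner}

\subsection{The first and second variations}

\begin{proposition}\label{prop:variations}
For every $X$ and $v$,
\begin{align*}
\tfrac12\delta\E(X,v)&=\frac1N\sum_i\langle\nabla P(x_i),v_i\rangle,\\
\tfrac12\delta^2\E(X,v)&=\frac1N\sum_i\nabla^2P(x_i)(v_i,v_i)+\Gamma(v),
\qquad
\Gamma(v):=\frac1{N^2}\sum_{i,j}\nabla_x\nabla_yk(x_i,x_j)(v_i,v_j).
\end{align*}
\end{proposition}

\begin{proof}
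We have
\begin{equation}\label{eq:expand}
\E(X)=\frac1{N^2}\sum_{i,j}k(x_i,x_j)-\frac2N\sum_iK\rho(x_i)+\text{const},
\end{equation}
and $k\in C^{2,\alpha}(M\times M)$ by (A1) in the Appendix. It suffices to differentiate along the geodesics $t\mapsto\exp_{x_i}tv_i$ and to use the symmetry of $k$.
\end{proof}

Moving a single point of a local minimizer only gives $\nabla^2P(x_i)\ge-C/N$. This is too weak for our purpose, because the natural size of $\nabla^2P$ at scale $r$ is $r^{2s-2}$, which is much smaller than $1/N$ when $r$ is close to $N^{-1/d}$.

\subsection{Variations with vanishing moments}

Fix a chart and a constant unit vector $e$ in that chart. Let $n_0$ be the dimension of the space of polynomials of degree less than $L$ on $\R^d$.

\begin{proposition}\label{prop:moments}
Let $B$ be a coordinate ball of radius $r\le1$. There is a space $W$ of variations $v_i=t_ie$, with $t_i=0$ when $x_i\notin B$, such that $\dim W\ge N\mu(B)-n_0$ and
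\[
|\Gamma(v)|\le C_1r^{2s-d-2}\mu(B)\|v\|^2\qquad\text{for all }v\in W.
\]
\end{proposition}

\begin{proof}
Define $W$ by the $n_0$ conditions $\sum_it_i\pi(x_i)=0$, where $\pi$ ranges over the polynomials of degree less than $L$. Write $k=\sum_{j\ge0}k_j$ as in (A1), and let $g_j$ be the derivative of $k_j$ in the direction $e$ in each of the two variables. The derivatives of order $q$ of $g_j$ are bounded by $C2^{j(d+2+q-2s)}$. Let $y\in B$.

If $2^{-j}\le r$, we use this bound with $q=0$. If $2^{-j}>r$, we subtract from $g_j(\cdot,y)$ its Taylor polynomial of degree $L-1$ at the centre of $B$, which does not change $\sum_it_ig_j(x_i,y)$, and we use the bound with $q=L$. Since $d+2<2s<L$, we obtain
\begin{align*}
\sum_j\Big|\sum_it_ig_j(x_i,y)\Big|
&\le C\Big(\sum_{2^{-j}\le r}2^{j(d+2-2s)}+\sum_{2^{-j}>r}r^L2^{j(d+2+L-2s)}\Big)\sum_i|t_i|\\
&\le Cr^{2s-d-2}\sum_i|t_i|.
\end{align*}
Hence $|\Gamma(v)|\le Cr^{2s-d-2}\big(\frac1N\sum_i|t_i|\big)^2$, and the Cauchy--Schwarz inequality concludes the proof.
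\end{proof}

It follows that few points can lie where $P$ is concave in some direction.

\begin{corollary}\label{cor:few}
Let $X$ be $h$-stable and let $B$ be as above. Suppose that $\nabla^2P(e,e)\le-\beta|e|^2$ on $B$, where $|e|$ is the Riemannian length and
\[
\beta>h^{2s-2}+C_1r^{2s-d-2}\mu(B).
\]
Then $\mu(B)\le(n_0+1)h^d$.
\end{corollary}

\begin{proof}
By Propositions \ref{prop:variations} and \ref{prop:moments}, $\frac12\delta^2\E(X,v)<-h^{2s-2}\|v\|^2$ for all $v\in W\setminus\{0\}$. Therefore \eqref{eq:second} gives $\dim W\le Nh^d$. Since $Nh^d\ge1$, we get $N\mu(B)\le n_0+Nh^d\le(n_0+1)Nh^d$.
\end{proof}

\section{Passing to the limit in the second inner variation}\label{sec:limit}

\subsection{A priori estimates}

For any configuration $X$ we set
\[
R=R(X):=\|\nabla P\|_{\infty}^{1/(2s-1)}.
\]
This is the scale above which $\mu$ resembles $\varrho$. The next lemma does not use stability.

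\begin{lemma}\label{lem:apriori}
The following estimates hold.
\begin{itemize}
\item[1)] $R^{2s-1}\le C\E(X)^{1/2}\le C$ and $\|P\|_\infty\le CR^{2s-1}$.
\item[2)] Every ball of radius $r\ge R$ has $\mu$-measure at most $Cr^d$, and every ball of radius $CR$ contains a point of $X$.
\item[3)] If $R\le1$, then $\|\nabla^2P\|_\infty\le CR^{2s-2}$ and $[\nabla^2P]_{C^\alpha}\le CR^{2s-2-\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
1) Since $H^s\subset C^1$, we have $\|\nabla P\|_\infty\le C\|P\|_{H^s}\le C\|\nu\|_{H^{-s}}\le C\E^{1/2}$, and $\E\le C$ because $k$ is bounded. Next, $\int P\,A1=\nu(M)=0$, while $\int A1>0$ by \eqref{K}. For every $p\in M$ this gives
\[
|P(p)|\int A1=\Big|\int(P(p)-P)\,A1\Big|\le C\|\nabla P\|_\infty .
\]
In particular $R>0$, since $\nu\ne0$.

2) Let $\varphi\in C_c^\infty(\R^d)$ be nonnegative and equal to $1$ on the unit ball. Set $\varphi_{p,r}=\varphi((\cdot-p)/r)$ in a chart of a fixed finite atlas, for $r\le r_0$ with $r_0$ small. Since $A$ is self-adjoint,
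\begin{equation}\label{eq:dual}
\int\varphi_{p,r}\,d\nu=\int(P-P(p))\,A\varphi_{p,r}+P(p)\int\varphi_{p,r}\,A1 .
\end{equation}
We insert $|P(x)-P(p)|\le R^{2s-1}\dist(x,p)$, the decay estimate in (A2), and point 1). As $2s>1$, the result is
\[
\Big|\int\varphi_{p,r}\,d\nu\Big|\le C(R/r)^{2s-1}r^d .
\]
Moreover $cr^d\le\int\varphi_{p,r}\,d\varrho\le Cr^d$. Both assertions follow for radii smaller than a fixed constant, and for larger radii they hold after increasing $C$.

3) Let $P_j=\int k_j(\cdot,y)\,d\nu(y)$, with $k_j$ as in (A1). By point 2), for every $r\ge R$ and $x\in M$,
\[
\int\big(1+\dist(x,y)/r\big)^{-d-1}\,d|\nu|(y)\le Cr^d .
\]
Taking $r=\max\{R,2^{-j}\}$, we find for every $q\ge0$
\[
\|\nabla^qP_j\|_\infty\le C_q2^{j(d+q-2s)}\max\{R,2^{-j}\}^d .
\]
Write $P=P'+P''$, where $P'=\sum_{2^{-j}\le R}P_j$. Since $2s>d+2+\alpha$, summation gives
\[
\|\nabla^qP'\|_\infty\le CR^{2s-q}\quad(q=1,2),\qquad[\nabla^2P']_{C^\alpha}\le CR^{2s-2-\alpha}.
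\]
Since $L>2s$, it also gives $\|\nabla^LP''\|_\infty\le CR^{2s-L}$. Finally, $\|\nabla P''\|_\infty\le\|\nabla P\|_\infty+\|\nabla P'\|_\infty\le CR^{2s-1}$. Interpolating between the last two bounds yields $\|\nabla^qP''\|_\infty\le CR^{2s-q}$ for $q=2,3$, which completes the proof.
\end{proof}

\subsection{The limit at small scales}

\begin{proposition}\label{prop:blowup}
Let $X_n$ be $h_n$-stable configurations, and suppose that $R_n=R(X_n)\to0$ and $h_n/R_n\to0$. Then there exist a constant $\rho_0>0$, a smooth, positive, even function $a$ on $\R^d\setminus\{0\}$ that is homogeneous of degree $2s$, a function $u\in C^2(\R^d)$ and a nonnegative Radon measure $m$ on $\R^d$ such that
\begin{gather}
\sup_{\R^d}|\nabla u|<\infty,\qquad\sup_{y\in\R^d}m(B_1(y))<\infty,\label{eq:L1}\\
\int u\,a(D)\varphi\,dy=\int\varphi\,dm-\rho_0\int\varphi\,dy\qquad\text{for all }\varphi\in C_c^\infty(\R^d),\label{eq:L2}\\
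\nabla u=0\quad\text{and}\quad\nabla^2u\ge0\qquad\text{on }\supp m,\label{eq:L3}
\end{gather}
and $|\nabla u(0)|=1$.
\end{proposition}

\begin{proof}
Write $\mu_n$ and $P_n$ for the measure and the potential of $X_n$. Let $p_n$ be a maximum point of $|\nabla P_n|$. Along a subsequence $p_n\to p$, and we work in normal coordinates centred at $p$. Put
\[
u_n(y)=\frac{P_n(p_n+R_ny)-P_n(p_n)}{R_n^{2s}},\qquad m_n(E)=\frac{\mu_n(p_n+R_nE)}{R_n^d}.
\]
By Lemma \ref{lem:apriori}, a further subsequence satisfies $u_n\to u$ in $C^2_{\rm loc}(\R^d)$ and $m_n\to m$ vaguely. The limits satisfy \eqref{eq:L1} and $|\nabla u(0)|=1$.

\emph{The equation.} Let $\rho_0=\rho(p)$ and let $a$ be the principal symbol of $A$ at $p$. It is positive by \eqref{K}, and even because $A$ is real. Given $\varphi\in C_c^\infty(\R^d)$, apply \eqref{eq:dual} to $\varphi_{p_n,R_n}$ and divide by $R_n^d$. Since $\rho$ is continuous, the left-hand side tends to the right-hand side of \eqref{eq:L2}.

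The last term of \eqref{eq:dual} contributes $O(R_n^{2s-1})$. By (A2), so does the part of the remaining integral that lies outside a fixed coordinate ball around $p$. Inside that ball we change variables to $y$. By (A2), the integrand is then bounded by $C|y|(1+|y|)^{-d-2s}$ and converges pointwise to $u\,a(D)\varphi$. Dominated convergence gives \eqref{eq:L2}.

\emph{The first variation.} Every point of $\supp m$ is a limit of points of $\supp m_n$. At these points \eqref{eq:first} gives $|\nabla u_n|\le C(h_n/R_n)^{2s-1}\to0$. Hence $\nabla u=0$ on $\supp m$.

\emph{The second variation.} Suppose that $\nabla^2u(y)(e,e)=-2\beta_0<0$ for some $y$ and some unit vector $e$. For $\theta\in(0,1)$, let $B^n=p_n+R_nB_\theta(y)$. The covariant and coordinate Hessians of $P_n$ differ by $O(R_n^{2s-1})$. Hence, if $\theta$ is small and $n$ is large,
\[
\nabla^2P_n(e,e)\le-\beta_0R_n^{2s-2}|e|^2\qquad\text{on }B^n .
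\]
On the other hand, $\mu_n(B^n)\le CR_n^d$ with $C$ independent of $\theta$, so that
\[
h_n^{2s-2}+C_1(\theta R_n)^{2s-d-2}\mu_n(B^n)\le\big(o(1)+C\theta^{2s-d-2}\big)R_n^{2s-2}.
\]
We fix $\theta$ so small that $C\theta^{2s-d-2}<\beta_0/2$. Then Corollary \ref{cor:few} applies for large $n$, and it gives
\[
m_n(B_\theta(y))\le(n_0+1)(h_n/R_n)^d\to0 .
\]
Thus $y\notin\supp m$, and \eqref{eq:L3} is proved.
\end{proof}

\subsection{The limit at the scale of the manifold}

\begin{proposition}\label{prop:macro}
Let $X_n$ be $h_n$-stable configurations with $h_n\to0$, and suppose that $\mu_{X_n}\rightharpoonup\mu$. Then $P=K(\mu-\varrho)$ satisfies $\nabla P=0$ and $\nabla^2P\ge0$ on $\supp\mu$.
\end{proposition}

\begin{proof}
Since $k\in C^{2,\alpha}$, we have $P_{X_n}\to P$ in $C^2(M)$. The first assertion then follows from \eqref{eq:first}.

Suppose that $\nabla^2P(e,e)\le-2\beta|e|^2$ near a point $p$, with $\beta>0$. Choose a coordinate ball $B$ around $p$, inside this neighbourhood, whose radius satisfies $C_1r^{2s-d-2}<\beta/2$. For large $n$, Corollary \ref{cor:few} gives $\mu_{X_n}(B)\le(n_0+1)h_n^d\to0$. Hence $p\notin\supp\mu$.
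\end{proof}

\section{Analysing the limiting stability condition}\label{sec:analysis}

\subsection{The problem in the whole space}

\begin{proposition}\label{prop:liouville}
Let $\rho_0$ and $a$ be as in Proposition \ref{prop:blowup}. If $u\in C^2(\R^d)$ and $m\ge0$ satisfy \eqref{eq:L1}--\eqref{eq:L3}, then $u$ is constant.
\end{proposition}

\begin{proof}
Let $\psi\in C_c^\infty(\R^d)$ be even, with $0\le\psi\le1$ and $\psi=1$ near the origin. We split $a(D)=T+S$, where $T$ has symbol $(1-\psi)a+\psi$ and $S$ has symbol $\psi(a-1)$. The symbol of $T$ is smooth, of order $2s$, and at least $c(1+|\xi|)^{2s}$. The operator $S$ is the convolution with a smooth function that is $O((1+|y|)^{-d-2s})$, as are all its derivatives.

Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Put $\chi_z=\chi(\cdot-z)$ and $\|f\|_{H^t_\ul}=\sup_z\|\chi_zf\|_{H^t}$. Let $G=\nabla u$.

\emph{Step 1: regularity.} Replacing $\varphi$ by its derivatives in \eqref{eq:L2} and integrating by parts, we get $a(D)G=\nabla m$. Since $s-1>d/2$, \eqref{eq:L1} implies $m\in H^{1-s}_\ul$. Hence $TG=\nabla m-SG\in H^{-s}_\ul$, and (A3) applied to $T^{-1}$ shows that $G\in H^s_\ul$.

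\emph{Step 2: the two conditions combined.} Let $\zeta\in C_c^\infty(\R^d)$ be real. The function
\[
\dive(\zeta^2G)=\zeta^2\Delta u+\nabla(\zeta^2)\cdot\nabla u
\]
has compact support and belongs to $H^{s-1}\subset C^0$. By \eqref{eq:L3}, it is nonnegative on $\supp m$. Therefore
\begin{equation}\label{eq:sign}
\langle a(D)G,\zeta^2G\rangle=-\int\dive(\zeta^2G)\,dm\le0 ,
\end{equation}
where the bracket is the duality between $H^{-s}_{\rm loc}$ and compactly supported functions of $H^s$.

\emph{Step 3: a Caccioppoli inequality.} Let $F\in L^\infty\cap H^s_\ul$ be any vector field such that $\langle a(D)F,\zeta^2F\rangle\le0$ for all $\zeta$. Taking $\zeta=\chi_z$, we obtain
\begin{align*}
c\|\chi_zF\|_{H^s}^2\le\langle T(\chi_zF),\chi_zF\rangle
&=\langle TF,\chi_z^2F\rangle+\langle[T,\chi_z]F,\chi_zF\rangle\\
&\le-\langle SF,\chi_z^2F\rangle+\langle[T,\chi_z]F,\chi_zF\rangle\\
&\le C\|F\|_\infty^2+C\|F\|_{H^{s-1}_\ul}\|\chi_zF\|_{H^s}.
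\end{align*}
The last line uses (A3) for the commutator, which has order $2s-1$. For every $\eta>0$, interpolation gives $\|F\|_{H^{s-1}_\ul}\le\eta\|F\|_{H^s_\ul}+C_\eta\|F\|_\infty$. We take the supremum over $z$, which is finite, and absorb. Since $H^s\subset C^1$, the outcome is
\begin{equation}\label{eq:cacc}
\|\nabla F\|_\infty\le C\|F\|_{H^s_\ul}\le C\|F\|_\infty ,
\end{equation}
where $C$ depends only on $a$, $\psi$ and $\chi$.

\emph{Step 4: scaling.} Because $a$ is homogeneous, the inequality in \eqref{eq:sign} also holds for $F=G(\Lambda\,\cdot)$, for every $\Lambda>0$. This field belongs to $L^\infty\cap H^s_\ul$. By \eqref{eq:cacc}, $\Lambda\|\nabla G\|_\infty\le C\|G\|_\infty$. Letting $\Lambda\to\infty$, we see that $u$ is affine.

The function $a\hat\varphi$ and its gradient vanish at the origin, so the left-hand side of \eqref{eq:L2} is now zero. Thus $m=\rho_0\,dy$ has full support, and \eqref{eq:L3} gives $\nabla u=0$.
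\end{proof}

\subsection{The problem on the manifold}

\begin{proposition}\label{prop:spectral}
Assume \eqref{K} and \eqref{S}. Let $\mu$ be a probability measure such that $P=K(\mu-\varrho)$ satisfies $\nabla P=0$ and $\nabla^2P\ge0$ on $\supp\mu$. Then $\mu=\varrho$.
\end{proposition}

\begin{proof}
Let $\nu=\mu-\varrho$ and $\nu_l=\int\phi_l\,d\nu$. Since $\nu\in H^{1-s}$, we have $P\in H^{s+1}$, and the expansion $P=\sum_l\kappa_l\nu_l\phi_l$ converges in that space. The expansion of $\Delta_\varrho P$ therefore converges uniformly. On $\supp\mu$ we have $\Delta_\varrho P=\Delta P\ge0$, and also $\int\Delta_\varrho P\,d\varrho=0$. Consequently
\[
0\le\int\Delta_\varrho P\,d\nu=-\sum_l\lambda_l\kappa_l\nu_l^2 .
\]
All the $\kappa_l$ are positive by \eqref{K}, so $\nu_l=0$ whenever $\lambda_l>0$. As $M$ is connected and $\nu(M)=0$, it follows that $\nu=0$.
\end{proof}

Without \eqref{S}, local minimizers can stay far from the target.

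\begin{proposition}\label{prop:trap}
For every $M$, $\varrho$ and $s>d/2+1$ there is a kernel satisfying \eqref{K} such that, for every $N$, the function $\E$ has a local minimizer with $\E\ge1$.
\end{proposition}

\begin{proof}
Choose a smooth function $f$ with a nondegenerate local minimum at a point $p$ and with $f(p)-\int f\,d\varrho=1$. Let $B$ be a small closed ball around $p$ such that $f\ge f(p)$ in $B$ and the outward normal derivative of $f$ is positive on $\partial B$. Let $k_0$ satisfy \eqref{K}, and set $k=k_0+\Lambda f\otimes f$ with $\Lambda\ge1$. This kernel also satisfies \eqref{K}.

If all the points of $X$ lie in $B$, then $\int f\,d\nu_X\ge1$, so $\E(X)\ge1$. Moreover $\nabla P_X=\Lambda(\int f\,d\nu_X)\nabla f+O(1)$, with a remainder bounded independently of $X$ and $\Lambda$. For $\Lambda$ large, the outward normal derivative of $P_X$ is therefore positive on $\partial B$. By Proposition \ref{prop:variations}, a minimizer of $\E$ among configurations in $B$ has no point on $\partial B$. It is thus a local minimizer on $M^N$.
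\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th:main1}]
Suppose that no pair $(\varepsilon_0,C)$ gives \eqref{eq:main}. Then there are $h_n$-stable configurations $X_n$ with $\E(X_n)\to0$ and $h_n/R(X_n)\to0$. By Lemma \ref{lem:apriori}, $R(X_n)\to0$. Proposition \ref{prop:blowup} provides a solution of \eqref{eq:L1}--\eqref{eq:L3} with $|\nabla u(0)|=1$, which contradicts Proposition \ref{prop:liouville}. This proves \eqref{eq:main}, that is, $R\le Ch$. The two assertions on balls now follow from point 2) of Lemma \ref{lem:apriori}.

It remains to prove \eqref{eq:rate}, and we may assume $h\le1$. We use
\[
\|\nu\|_{H^{-\sigma}}^2=c_\sigma\int_0^\infty\tau^{\sigma-1}e^{-\tau}\langle e^{\tau\Delta}\nu,\nu\rangle\,d\tau .
\]
For $\tau\le h^2$, the heat kernel is at most $C\tau^{-d/2}\exp(-c\dist(x,y)^2/h^2)$. Every ball of radius $r\ge h$ has $|\nu|$-measure at most $Cr^d$, so $\langle e^{\tau\Delta}\nu,\nu\rangle\le C\tau^{-d/2}h^d$. Since $\sigma>d/2$, this range of $\tau$ contributes at most $Ch^{2\sigma}$.

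For $\tau\ge h^2$, put $\gamma=2s-1\ge\sigma$ and note that
\[
\int_{h^2}^\infty\tau^{\sigma-1}e^{-\tau(1+\lambda)}\,d\tau\le Ch^{2\sigma-2\gamma}(1+\lambda)^{-\gamma}\qquad\text{for all }\lambda\ge0 .
\]
By the spectral theorem, this range contributes at most $Ch^{2\sigma-2\gamma}\|\nu\|_{H^{-\gamma}}^2$. Finally, \eqref{eq:main} and point 1) of Lemma \ref{lem:apriori} give
\[
\|\nu\|_{H^{-\gamma}}=\|AP\|_{H^{1-2s}}\le C\|P\|_{H^1}\le Ch^\gamma .
\]
This proves \eqref{eq:rate}. For a local minimizer we take $h=N^{-1/d}$ and $\sigma=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
We claim that there is $h_0>0$ such that every $h$-stable configuration with $h\le h_0$ has $\E\le\varepsilon_0$. Otherwise there are $h_n$-stable configurations $X_n$ with $h_n\to0$ and $\E(X_n)>\varepsilon_0$. Along a subsequence, $\mu_{X_n}\rightharpoonup\mu$. Propositions \ref{prop:macro} and \ref{prop:spectral} show that $\mu=\varrho$. Since $k$ is continuous, $\E(X_n)\to0$, a contradiction.

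Theorem \ref{th:main1} therefore applies when $h\le h_0$. When $h>h_0$, all its conclusions hold after increasing the constants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:descent}]
The method is the usual alternation of gradient steps and negative curvature steps. Let $h=N^{-1/d}$. If $\max_i|v_i|\le1$, then by \eqref{eq:expand} the function $t\mapsto\E(X(t))$ is bounded in $C^{2,\alpha}([-1,1])$, uniformly in $X$ and $N$.

Suppose that \eqref{eq:first} fails at some $x_i$. We move this point alone in the direction $-\nabla P(x_i)$, over a distance $ch^{2s-1}/N$. This decreases $\E$ by at least $c'(h^{2s-1}/N)^2$.

Suppose instead that $\frac12\delta^2\E(X,v)<-h^{2s-2}\|v\|^2$ for some eigenvector $v$ of the Hessian. We normalize $v$ by $\max_i|v_i|=1$ and choose its sign so that $\delta\E(X,v)\le0$. With $\beta=h^{2s-2}/N$ we have $\delta^2\E(X,v)\le-2\beta$. A step of length $t=c\beta^{1/\alpha}$ then decreases $\E$ by at least $c'\beta^{1+2/\alpha}$.

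Since $0\le\E\le C$, after at most $CN^C$ steps neither case occurs. The final configuration is $h$-stable and its energy is at most $\E(X_0)$. We conclude by Theorem \ref{th:main1} or Theorem \ref{th:main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:network}]
The loss $\mathcal L$ is the energy \eqref{eq:energy} for $k(w,w')=\int_{\mathbb S^d}|w\cdot\xi|\,|w'\cdot\xi|\,d\xi$. Up to a constant, $K$ is the square of the cosine transform. By the Funk--Hecke formula (see \cite[Section 3.4]{Gr}), its eigenvalue on spherical harmonics of even degree $\ell$ is
\[
c_d\left(\frac{\Gamma\big(\frac{\ell-1}2\big)}{\Gamma\big(\frac{\ell+d+2}2\big)}\right)^2>0 ,
\]
where $\Gamma$ now denotes Euler's function. This is a classical elliptic symbol of order $-(d+3)$ in $\ell$. Thus $K$ is such a function of $\sqrt{-\Delta+(d-1)^2/4}$ on $\mathbb{RP}^d$, and by \cite{Str} it satisfies \eqref{K} with $s=(d+3)/2$. If $\varrho$ is uniform, then \eqref{S} holds as well. The result follows from Theorems \ref{th:main1} and \ref{th:main2}.
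\end{proof}

\section{Conclusion and perspectives}

For elliptic kernels of class $C^2$, a stable configuration is either trapped at an energy level independent of $N$ or optimal up to a constant. For spectral kernels the first alternative does not occur. The reason is that the two inner variations together forbid any structure at scales between $N^{-1/d}$ and $1$.

Our constants come from a compactness argument and are not explicit. We have not treated objectives with $s\le d/2+1$, although the corresponding error norms are covered by \eqref{eq:rate}. We have also used that $M$ has no boundary and that $\rho$ is positive. Finally, ellipticity is essential in Lemma \ref{lem:apriori}, so the proof does not apply to Gaussian or polynomial kernels. In particular, it does not decide whether stability can replace the covering hypothesis in Theorem \ref{th:SW}.

\section*{Appendix}

We use the following standard facts; see \cite[Chapter VI]{St} and \cite{Sh}. The inverse of an invertible classical elliptic operator is classical and elliptic, and so are the complex powers of a positive elliptic differential operator. Under \eqref{K}, the form $\langle K\nu,\nu\rangle$ is comparable to $\|\nu\|^2_{H^{-s}}$.

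\medskip
\noindent\textbf{(A1)} \emph{The kernel of a pseudodifferential operator of order $b$ on $M$ is a sum $\sum_{j\ge0}k_j$ of smooth kernels such that, for all $q,J\ge0$,}
\[
|\nabla^qk_j(x,y)|\le C_{q,J}\,2^{j(d+b+q)}\big(1+2^j\dist(x,y)\big)^{-J}.
\]
This is the dyadic decomposition of the symbol in local charts, with the smoothing remainder included in $k_0$. It shows that $k\in C^{2,\alpha}$, and that the kernel of $A$ is $O(\dist(x,y)^{-d-2s})$ off the diagonal.

\medskip
\noindent\textbf{(A2)} \emph{Let $\varphi\in C_c^\infty(\R^d)$ and let $\varphi_{p,r}=\varphi((\cdot-p)/r)$ in a fixed chart, with $p$ in a compact subset of the chart and $r$ small. Then}
\[
|A\varphi_{p,r}(x)|\le Cr^{-2s}\big(1+\dist(x,p)/r\big)^{-d-2s}.
\]
\emph{If $p_n\to p$ and $r_n\to0$, then $r_n^{2s}A\varphi_{p_n,r_n}(p_n+r_ny)\to a(D)\varphi(y)$ for every $y$, where $a$ is the principal symbol of $A$ at $p$.}

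Indeed, let $\mathsf a$ be the full symbol of $A$ in the chart. Up to an error $O(r^{d+2s})$ coming from a smooth kernel,
\[
r^{2s}A\varphi_{p,r}(p+ry)=(2\pi)^{-d}\int e^{iy\cdot\xi}\,r^{2s}\mathsf a(p+ry,\xi/r)\,\hat\varphi(\xi)\,d\xi .
\]
Since $|r^{2s}\mathsf a(x,\xi/r)|\le C(1+|\xi|)^{2s}$, this gives the convergence, and also the bound for bounded $y$. Away from the support of $\varphi_{p,r}$, the bound follows from (A1).

\medskip
\noindent\textbf{(A3)} \emph{An operator on $\R^d$ with symbol in $S^b_{1,0}$ maps $H^t_\ul$ boundedly to $H^{t-b}_\ul$. Its commutator with $\chi_z$ has a symbol in $S^{b-1}_{1,0}$, uniformly in $z$.}

The first assertion follows from boundedness between the usual Sobolev spaces and the rapid decay of the kernel and its derivatives away from the diagonal. The second is the symbolic calculus.

\end{document}
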